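\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\om{\omega}
\newcommand\ep{\varepsilon}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cS{\mathcal{S}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{Theta function solution of the initial value problem for matrix Somos 5 sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
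\maketitle

\begin{abstract}
Hone solved the Somos 5 recurrence by reducing it to a second order map and integrating that map in elliptic functions. We solve the same map in every finite-dimensional associative algebra over $\CC$. For generic $N\times N$ matrices the solution is given by the theta function of an explicit curve of genus $1+N(N-1)/2$, and a very general orbit is Zariski dense in the Jacobian. For arbitrary invertible initial data, when the curve may be singular, reducible or non-reduced, the solution is given by determinants of fixed size in theta functions and their derivatives. The case $N=1$ contains Hone's theorem.
\end{abstract}

\section{Introduction}

A Somos 5 sequence is a solution of
\begin{equation}\label{s5}
\tau_{n+3}\tau_{n-2}=\al\,\tau_{n+2}\tau_{n-1}+\be\,\tau_{n+1}\tau_n .
\end{equation}
In terms of the ratios $h_n=\tau_{n+2}\tau_{n-1}/(\tau_{n+1}\tau_n)$, this recurrence becomes
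\begin{equation}\label{hmap}
h_{n+1}h_{n-1}h_n=\al h_n+\be .
\end{equation}
The following is an equivalent form of Theorems 2.7 and 2.9 of \cite{hone}.

\begin{theorem}[Hone]\label{hone}
For generic complex coefficients and initial data,
\[
\tau_n=A_\pm B^nC^{n^2}\sigma(z_n),\qquad
h_n=c_1\big(\zeta(z_n)-\zeta(z_{n+1})\big)+c_2,\qquad z_n=z_0+nv,
\]
where $A_\pm$ depends on the parity of $n$, and $\sigma,\zeta$ are the Weierstrass functions of an elliptic curve. The curve and the constants are explicitly determined by the data.
\end{theorem}

This result has since been extended in several ways. Fedorov and Hone \cite{fh} solved Somos 6 in genus two sigma functions. Cruz, Mena-Matos and Sousa-Dias \cite{cms} found Somos 5 solutions belonging to singular cubics. Harrow and Hone \cite{hh} solved (\ref{s5}) over the dual numbers, and Hone, Roberts and Vanhaecke \cite{hrv} placed (\ref{hmap}) in a family of maps related to the Volterra lattice. In all of these works the variables commute.

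Here we read (\ref{hmap}), with the factors in the order written, as an equation in a finite-dimensional associative algebra over $\CC$, with $\al$ and $\be$ central. By passing to a faithful representation we may suppose that the $h_n$ are $N\times N$ matrices. For $\al=\be=1$, and up to simultaneous conjugation, one step of (\ref{hmap}) is Kontsevich's map \cite{kon}
\[
(x,y)\mapsto\big(xyx^{-1},\,(1+y^{-1})x^{-1}\big).
\]
This map is a symmetry of a noncommutative differential system, also due to Kontsevich. Wolf and Efimovskaya \cite{we} found a Lax pair for that system, and Arthamonov \cite{art} proved that the resulting integrals are in involution. Related noncommutative recurrences and cluster structures are studied in \cite{brrs,gk}. We know of no earlier solution of the initial value problem for general noncommuting matrices.

The Somos sequence attached to a matrix solution is defined by
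\begin{equation}\label{taudef}
\det h_n=\frac{\tau_{n+2}\tau_{n-1}}{\tau_{n+1}\tau_n}.
\end{equation}
This fixes $\tau_n$ up to a factor $A_\pm B^n$, and for $N=1$ it returns (\ref{s5}).

The main results are in the next section. Theorem \ref{smooth} extends both formulae of Theorem \ref{hone} to every $N$, with an explicit curve of genus $1+N(N-1)/2$ in place of the elliptic curve. Theorem \ref{complete} shows that the whole Jacobian of this curve is needed, and determines all the conjugation-invariant first integrals. Theorem \ref{all} removes every genericity assumption, so it includes the degenerate scalar solutions, the dual numbers and all other finite-dimensional algebras. The third section treats an integer sequence arising from $2\times2$ matrices.

The general method is that of finite-gap integration, in the vector form used by Krichever \cite{kri} for the non-Abelian Toda chain. The Volterra spectral problem is suggested by \cite{hrv}. The description of tau functions by determinant lines goes back to \cite{km,sw}.

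\section{General solution of matrix Somos 5}

Throughout, the initial data $h_0,h_1$ are invertible $N\times N$ matrices, and $\al,\be$ are matrices commuting with each other and with $h_0,h_1$. A \emph{solution} is a sequence $(h_n)_{n\in\ZZ}$ of invertible matrices satisfying (\ref{hmap}). We call the coefficients \emph{scalar} if $\al,\be\in\CC^*$. In that case each $h_n$ is a rational function of $(h_0,h_1)$, invertible at a generic pair of scalar matrices. Hence all pairs outside a countable union of hypersurfaces extend to solutions.

We begin with a Lax pair, which plays the role of the one in \cite{we}. Put
\begin{gather*}
Q_n=h_{n-1}h_nh_{n-1}^{-1}h_n^{-1},\qquad
p_n=(\al h_n+\be)h_{n-1}^{-1}h_n^{-1},\\
r_n=Q_n-\la(h_{n-1}+\al h_n^{-1}),\\
L_n=\al\la^2+\begin{pmatrix}-\la p_n&\la p_n-\la^2(\al+p_nh_n)\\ -r_n&r_n-\la Q_nh_n\end{pmatrix},
\qquad
U_n=\begin{pmatrix}1&-\la h_{n+1}\\1&0\end{pmatrix}.
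\end{gather*}

\begin{prop}
For any solution, the matrix
\begin{equation}\label{J}
J=h_{n-1}+h_n+\al(h_{n-1}^{-1}+h_n^{-1})+\be h_n^{-1}h_{n-1}^{-1}
\end{equation}
is independent of $n$, and $L_{n+1}U_n=U_nL_n$. In particular the polynomial $\Phi(\la,\eta)=\det(\eta-L_1(\la))$ is conserved.
\end{prop}

\begin{proof}
We have $h_{n+2}=(\al+\be h_{n+1}^{-1})h_n^{-1}$ and $h_{n-1}=h_{n+1}^{-1}(\al+\be h_n^{-1})$, so $h_{n+2}-h_{n-1}=\al(h_n^{-1}-h_{n+1}^{-1})$. The right side of (\ref{J}) equals $h_{n-1}+h_n+h_{n+1}+\al h_n^{-1}$, and is therefore constant.

Equation (\ref{hmap}) also gives $p_n=h_nh_{n+1}h_n^{-1}=Q_{n+1}h_{n+1}=h_{n+1}Q_n$ and
\[
r_{n+1}h_{n+1}=p_n-\la(\al+p_nh_n),\qquad
h_{n+1}r_n=p_n-\la(\al+p_{n+1}h_{n+1}).
\]
Hence $(L_{n+1}-\al\la^2)U_n$ and $U_n(L_n-\al\la^2)$ are both equal to
\[
\begin{pmatrix}-\la^2(\al+p_{n+1}h_{n+1})&\la^2p_{n+1}h_{n+1}\\ -\la p_n&\la p_n-\la^2(\al+p_nh_n)\end{pmatrix}.\qedhere
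\]
\end{proof}

Let $V=\CC(\la)^{2N}$ be the space of row vectors. Let $\eta$ act on $V$ by right multiplication by $L_1$, and put $\nu=\eta/\la^3$. Define matrices $\Psi_n$ by $\Psi_1=1$ and $\Psi_{n+1}=U_n\Psi_n$. Then $\Psi_n$ consists of an $N\times2N$ block $\psi_{n+1}$ above a block $\psi_n$, and
\begin{equation}\label{lin1}
\psi_{n+1}=\psi_n-\la h_n\psi_{n-1}.
\end{equation}
The Lax equation gives $\eta\Psi_n=L_n\Psi_n$. In the presence of (\ref{lin1}), these equations for all $n$ are equivalent to
\begin{equation}\label{lin2}
\nu\psi_{n+1}=(\al h_n+\be)\psi_{n-2}-\al h_n\psi_{n-1}.
\end{equation}

By a \emph{lattice} we mean a vector bundle on the $\la$-line $\PP^1$ whose space of rational sections is $V$. Stalks are always completed. Let $\cE_n$ be the trivial lattice framed by the rows of $\Psi_n$. In its fibre at $\la=0$ we have
\[
\eta\psi_{n+1}=0,\qquad \eta(\psi_{n+1}-\psi_n)=Q_n(\psi_{n+1}-\psi_n).
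\]
Thus $L_n$ can be block diagonalized by a power series in $\la$, and only $Q_n$ has to be inverted in the process. This gives a decomposition $V\otimes\CC((\la))=V^K\oplus V^O$ into subspaces of dimension $N$, where the eigenvalues of $\eta$ vanish at $\la=0$ on $V^K$ and do not vanish on $V^O$.

The components $\psi_n^K$ and $\psi_n^O$ together form a basis of the stalk of $\cE_n$ at $0$. In this stalk $\psi_{n+1}^K\equiv\psi_n^K$ and $\psi_{n+1}^O\equiv0$ modulo $\la$. So, setting $\ka=\psi_1^K$ and $\om=\la^{-1}\psi_1^O$, we find from (\ref{lin1}) that
\begin{gather}
\psi_n^K=(1+\la X_n+\cdots)\ka,\qquad \psi_n^O=\la^n(G_n+\cdots)\om,\label{exp}\\
h_n=X_n-X_{n+1}=G_nG_{n-1}^{-1},\label{hXG}
\end{gather}
for constant matrices $X_n,G_n$.

Let $\cG_n\subset\cE_{n-1}$ be the subsheaf of sections vanishing at $\la=0$. It is isomorphic to $\mathcal{O}(-1)^{2N}$, so it is acyclic, meaning that $H^0=H^1=0$. Its stalk at $0$ has basis $\la\ka,\ \la^n\om$. The objects $\ka$, $\om$, $\cE_0$, $\cE_1$, $\cG_1$ and $\cG_2$ are defined for all initial data, whether or not these extend to a solution.

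We next attach a numerical sequence to a lattice. If $\chi(\cG)=0$, choose a lattice $\cH\supset\cG$ with $H^1(\cH)=0$. The map $H^0(\cH)\to\cH/\cG$ has kernel $H^0(\cG)$, and its determinant is an element
\[
\vartheta(\cG)\in\Det\cG:=\det(\cH/\cG)\otimes\det H^0(\cH)^{-1}.
\]
Enlarging $\cH$ adds the same quotient to the source and the target, so neither the line nor the element depends on $\cH$. The ratio
\[
(\cG'|\cG):=\Det\cG'\otimes(\Det\cG)^{-1}=\det(\cH/\cG')\otimes\det(\cH/\cG)^{-1}
\]
is defined by stalks alone.

Let $T$ act as $\la^{-1}$ on $V^K$ and as $\la$ on $V^O$. Write $\cG^{(k)}$ for the lattice obtained from $\cG$ by applying $T^k$ to the stalk at $0$. Then $T^k$ maps $(\cG'|\cG)$ isomorphically to $(\cG'^{(k)}|\cG^{(k)})$. Call $\cG$ \emph{adapted} if its stalk at $0$ is the sum of its parts in $V^K$ and $V^O$. Multiplying the first part by $\la^{-1}$ then gives a lattice $\cG(K)$, which contains $\cG$ and $\cG^{(1)}$ with colength $N$.

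Suppose that $\cG$ is adapted and acyclic. A choice of bases in $\cG(K)/\cG$ and $\cG(K)/\cG^{(1)}$ gives a generator $\sigma_\cG$ of $(\cG^{(1)}|\cG)$. Define generators $s_k$ of $\Det\cG^{(k)}$, and numbers $\tau(\cG,k)$, by
\[
s_0=\vartheta(\cG),\qquad s_{k+1}=T^k\sigma_\cG\otimes s_k,\qquad
\vartheta(\cG^{(k)})=\tau(\cG,k)\,s_k\qquad(k\in\ZZ).
\]
Thus $\tau(\cG,k)\ne0$ precisely when $\cG^{(k)}$ is acyclic. In that case the ratio $\tau(\cG,k+1)/\tau(\cG,k)$ is the determinant of
\begin{equation}\label{step}
\cG^{(k)}(K)/\cG^{(k)}\;\cong\;H^0(\cG^{(k)}(K))\longrightarrow\cG^{(k)}(K)/\cG^{(k+1)}
\end{equation}
in the bases transported by $T^k$.

\begin{prop}\label{laurent}
For $\ep=1,2$ put $\tau_{\ep+2k}=\tau(\cG_\ep,k)$, using the bases $\ka$ and $\la^\ep\om$. Every $\tau_n$ is a polynomial with integer coefficients in the entries of $\al$, $\be$, $h_0^{\pm1}$ and $h_1^{\pm1}$. For a solution we have $\tau_{n+2}/\tau_n=\det G_n$, so (\ref{taudef}) holds with $\tau_1=\tau_2=\tau_3=1$.
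\end{prop}

\begin{proof}
Take $\cH=\cG_\ep+\cG_\ep^{(k)}$. Up to sign, $\tau_{\ep+2k}$ is the determinant of $\cH/\cG_\ep\cong H^0(\cH)\to\cH/\cG_\ep^{(k)}$, in bases consisting of rows of the $\la^i\ka$ and $\la^i\om$. The isomorphism is computed by expanding in the frame $\Psi_{\ep-1}$ and discarding positive powers of $\la$. The transition matrices in both directions between this frame and $(\ka,\om)$ are Laurent series over the stated ring. This proves the first assertion.

Now take a solution. The matrix $\la^{-1}U_{n+1}U_n$ is regular and invertible at every $\la\neq0$, including $\infty$. Comparing stalks at $0$ as well, we get $\cG_{n+2}=\la\cG_n^{(1)}$, and $\la T$ carries $\ka,\la^n\om$ to $\ka,\la^{n+2}\om$. The rows of $\psi_n$ form a basis of $H^0(\cG_n(K))$. Hence, by (\ref{exp}), the matrix of (\ref{step}) is $G_{\ep+2k}$. The rest follows from (\ref{hXG}) and $G_1=1$.
\end{proof}

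From now on $\tau_n$ denotes this sequence, which exists for all initial data.

For scalar coefficients the spectral curves lie on one fixed surface,
\begin{equation}\label{surf}
\Sigma:\qquad \nu^2-t\xi\nu-\be\nu=\xi(\xi-\al)^2 .
\end{equation}
We give $t,\xi,\nu$ the weights $1,2,3$ and close $\Sigma$ in $\PP(1,1,2,3)$. It is a normal del Pezzo surface of degree one. Its singular points are the ordinary double point $(t,\xi,\nu)=(-\be/\al,\al,0)$ and the point at infinity with $\xi=\nu=0$.

The functions $\la=\xi/\nu$ and $\eta=\xi^3/\nu^2$ identify the open set $\xi\nu\ne0$ with $\CC\times\CC^*$, where $\la=0$ is the curve at infinity. We have $\xi=\eta/\la^2$, $\nu=\eta/\la^3$ and
\begin{equation}\label{t}
t=\frac{\nu-\be-\la(\xi-\al)^2}{\xi}
=\frac{1-\eta+2\al\la^2}{\la}-\frac{\la^2(\al^2\la+\be)}{\eta}.
\end{equation}
The rest of $\Sigma$ consists of three lines $\ell_K,\ell_M,\ell_D$, on which $(\xi,\nu)$ equals $(0,\be)$, $(0,0)$ and $(\al,0)$ respectively.

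\begin{prop}\label{curve}
For scalar coefficients, $\Phi=(-\la\eta)^NP(t,\xi,\nu)$, where $P$ is a polynomial of weighted degree $N$ and $P(t,0,\be)=\det(t-J)$. If the curve $\Gamma=\{P=0\}\subset\Sigma$ is smooth, then it is connected and has genus
\[
g=1+\tfrac12N(N-1).
\]
\end{prop}

\begin{proof}
We need two facts. Both are closed conditions on $(h_0,h_1)$, so it suffices to check them for solutions. First, substituting (\ref{exp}) in (\ref{lin2}) gives
\begin{equation}\label{nuk}
\nu\ka=\big(\be+\la(\be J+\al^2)+\cdots\big)\ka,
\end{equation}
because $\be(h_n+h_{n-1}+h_{n-2})+\al h_nh_{n-2}=\be J+\al^2$. Second, $L_1$ has corank at least $N$ at $\la_0=-\be/\al^2$. Indeed, the matrices defined by $\phi_1=1$ and $\al\phi_{n+1}=(\al+\be h_{n+2}^{-1})\phi_n$ satisfy (\ref{lin1}) at $\la_0$, and they make the right side of (\ref{lin2}) vanish.

Now consider the rational function $P=\Phi/(-\la\eta)^N$ along each line. On $\ell_K$ we have $\la\to0$ and $\nu=\be+\la(\be t+\al^2)+\cdots$. The block $V^K$ contributes $\la^{4N}\be^N\det(t-J)+\cdots$ to $\Phi$, by (\ref{nuk}). The contribution of $V^O$ tends to $\det(-Q_1)=(-1)^N$. So $P\to\det(t-J)$.

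On $\ell_M$ we have $(\la,\eta)=(\la_0,0)$. Here $\eta$ has a simple zero, while $\Phi$ vanishes to order at least $N$ by the second fact.

On $\ell_D$ we have $\la\to\infty$, and $\eta-\al\la^2$ is of order $\la^{3/2}$. After conjugation by $\mathrm{diag}(\la^{1/2},1)$, the entries of $L_1-\al\la^2$ are of order at most $\la^{3/2}$. Hence $\Phi$ is of order at most $\la^{3N}$, and $P$ is bounded.

Thus the only pole of $P$ is along the curve at infinity, where it has order at most $N$. By normality $P$ is a polynomial of weighted degree $N$. Finally $\Gamma$ is ample, hence connected. By adjunction its canonical bundle is $\mathcal{O}(N-1)$, which has degree $N(N-1)$.
\end{proof}

Let $P$ be any polynomial of weighted degree $N$ that is monic in $t$ and defines a smooth curve $\Gamma$. Being a smooth Cartier divisor, $\Gamma$ avoids the singular points of $\Sigma$. The three lines and the curve at infinity cut out disjoint divisors $K,M,D,O$ on $\Gamma$, each of degree $N$, and
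\begin{equation}\label{div}
(\la)=O+K-2D,\qquad(\nu)=M+2D-3O .
\end{equation}

We use the following facts from \cite[Chapter II]{fay}. On a compact Riemann surface of genus $g$, let $\theta$ be the Riemann theta function and $\int$ the Abel map. Let $E(x,y)$ be the prime form, with $E(x,y)\sim x-y$ in a local coordinate. The line bundles of degree $g-1$ are the bundles $\cS_z$, $z\in\CC^g$, of half-differentials with multipliers $e^{-2\pi iz_a}$ along the $b$-cycles. The bundle $\cS_z$ is acyclic precisely when $\theta(z)\ne0$. In that case the Szeg\H{o} kernel
\[
S_z(x,y)=\frac{\theta(z+\int_y^x)}{\theta(z)E(x,y)}
\]
is its unique section whose only pole is a simple one of residue $1$ at $x=y$. In genus zero we take $\theta=1$.

For disjoint effective divisors $F=\sum x_a$ and $F'=\sum y_a$ of equal degree, put
\[
w=\int_{F'}^F,\qquad e_{F,F'}(x)=\prod_a\frac{E(x,x_a)}{E(x,y_a)} .
\]
Multiplication by $e_{F,F'}^k$ identifies $\cS_{z+kw}$ with $\cS_z(kF'-kF)$. Fay's determinant identity is
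\[
\det\big(S_z(x_a,y_b)\big)=\frac{\theta(z+w)}{\theta(z)}\,
\frac{\prod_{a<b}E(x_a,x_b)E(y_b,y_a)}{\prod_{a,b}E(x_a,y_b)} .
\]
Together with its confluent limits, it says that
\begin{equation}\label{fay}
\det\Big(\cS_z(F')|_{F'}\cong H^0(\cS_z(F'))\to\cS_z|_F\Big)=c\,\frac{\theta(z+w)}{\theta(z)},
\end{equation}
where $c\neq0$ is independent of $z$.

\begin{theorem}\label{smooth}
Suppose that the coefficients are scalar and that $\Gamma$ is smooth. Then $\cG_2$ is the direct image of a line bundle $\cS_{z_2}$ on $\Gamma$. Put $v=\int_D^O$ and $z_n=z_2+(n-2)v$. There are non-zero constants $A_\pm,B,C$ such that
\begin{equation}\label{tausol}
\tau_n=A_\pm B^nC^{n^2}\theta(z_n),\qquad n\in\ZZ .
\end{equation}
Suppose also that the data extend to a solution and that $J$ has distinct eigenvalues. Then $K$ consists of distinct points $y_1,\dots,y_N$, with local coordinate $\la$ at each. In a suitable basis of eigenvectors of $J$ we have $h_n=Y_n-Y_{n+1}$, where, with $e=e_{O,D}$,
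\begin{equation}\label{hsol}
\begin{split}
(Y_n)_{ij}&=\frac{\theta(z_n+\int_{y_i}^{y_j})}{\theta(z_n)E(y_j,y_i)}
\left(\frac{e(y_j)}{e(y_i)}\right)^{n}\qquad(i\ne j),\\
(Y_n)_{ii}&=\frac{d}{d\la}\Big(\log\theta\big(z_n+\textstyle\int_{y_i}^x\big)+n\log e(x)\Big)\Big|_{x=y_i}.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Letting $\eta\to0$ in Proposition \ref{curve} and using (\ref{t}) gives
\begin{equation}\label{detL}
\det L_1=\la^{3N}(\al^2\la+\be)^N .
\end{equation}
So neither $\la$ nor $\eta$ divides $\Phi$. Since $\Gamma$ is smooth and connected, $\Phi$ is irreducible. Hence $V$ is one-dimensional over the function field of $\Gamma$.

We claim that each stalk of $\cE_1$ is a module over the local rings of $\Gamma$ above it. At the points of $O$ these rings are generated by $\la$ and $\eta$. Elsewhere it is enough to check that $t,\xi,\nu$ act regularly. At the points of $K$ this follows from (\ref{nuk}) and (\ref{t}), which also give $t\ka\equiv J\ka$ modulo $\la$. Over $\CC^*$ only the term $(\al^2\la+\be)\eta^{-1}$ in (\ref{t}) is in question. It is regular because $L_1(\la_0)$ has corank at least $N$, while $\det L_1$ vanishes there to order exactly $N$. At $\la=\infty$, the matrix $\la^{-2}L_1-\al$ of $\xi-\al$ is regular, and only its upper right block can be non-zero. Hence $\xi$ is invertible there and $\la(\xi-\al)^2$ is regular, so $t$ and $\nu=\xi/\la$ are regular too.

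Thus $\cE_1$ is a line bundle on $\Gamma$. The same matrix shows that $(\xi-\al)\cE_1\subset\cE_0$ at $\la=\infty$. Both have colength $N$ in $\cE_1$ there, so they are equal. With the stalks at $0$ this gives $\cE_0=\cE_1(O-D)$. Therefore $\cG_2=\cE_1(-O-K)$ is an acyclic line bundle, and $\cG_1=\cG_2(O-D)$.

Assume now that we have a solution. The same argument gives $\cG_{n+1}=\cG_n(D-O)$ for all $n$. Identifying $\cG_0$ with $\cS_{z_0}$, we get $\cG_n=e^n\cS_{z_n}$. Apply (\ref{fay}) with $F=O$ and $F'=K$. The bases $\ka$ and $\la^n\om$ differ from fixed bases by the $n$th powers of the units $e|_K$ and $(e/\la)|_O$. Also $\int_K^O\equiv2v$ modulo periods, by (\ref{div}). So for some constants $b,c\neq0$,
\[
\frac{\tau_{n+2}}{\tau_n}=\det G_n=b\,c^n\,\frac{\theta(z_{n+2})}{\theta(z_n)},
\]
and this is equivalent to (\ref{tausol}). The constants in (\ref{tausol}) are determined by $\tau_0=\det h_1$ and $\tau_1=\tau_2=\tau_3=1$. These four values never vanish, so neither do the corresponding theta values. The formula therefore extends by continuity to all data for which $\Gamma$ is smooth.

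Finally let $J$ be diagonal with distinct entries. Since $P(t,0,\be)=\det(t-J)$, the curve meets $\ell_K$ transversally at points $y_i$ with $t(y_i)=J_{ii}$. By $t\ka\equiv J\ka$ and (\ref{exp}), the $i$th row of $\psi_n$ is a section of $\cG_n$ whose only pole is a simple one at $y_i$, with residue independent of $n$. It must be
\[
c_i\,S_{z_n}(x,y_i)\big(e(x)/e(y_i)\big)^n,
\]
and rescaling the basis makes every $c_i=1$. The constant term of this section at $y_j$ is $(Y_n)_{ij}$. Taking constant terms at $y_j$ in (\ref{lin1}) gives $Y_{n+1}=Y_n-h_n$.
\end{proof}

\begin{remark}
All the ingredients are computed from $L_1$. Its characteristic polynomial gives $\Gamma$ and $v$. The bundle $\cE_1$ is generated by the components of its eigenvector, so $z_2$ is found by applying the Abel map to the poles of a normalized eigenvector. For $N=1$ the curve is the cubic (\ref{surf}) with $t=J$, and (\ref{tausol}) and (\ref{hsol}) are the two formulae of Theorem \ref{hone}.
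\end{remark}

The next result shows that the hypotheses above hold generically, and that the dimension $g$ cannot be reduced.

\begin{theorem}\label{complete}
Fix scalar coefficients. Let $P$ be any polynomial of weighted degree $N$, monic in $t$, for which $\Gamma$ is smooth.
\begin{enumerate}
\item[(i)] The solutions with spectral curve $\Gamma$, up to conjugation, correspond bijectively to the points $z_0\in\Jac\Gamma$ such that $\theta(z_0+nv)\ne0$ for all $n$. In particular, generic initial data have a smooth curve and a matrix $J$ with distinct eigenvalues.
\item[(ii)] For very general $P$, the multiples of $v$ are Zariski dense in $\Jac\Gamma$. Consequently the $N(N+1)/2$ free coefficients of $P$ modulo (\ref{surf}) are independent generators of the field of conjugation-invariant rational first integrals of (\ref{hmap}).
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Given $z_0$, the bundles $\cG_n=\cS_{z_0}(nD-nO)$ are acyclic. Let $\psi_n$ be the column of $N$ sections of $\cG_n(K)$ whose principal parts on $K$ form a fixed basis. By (\ref{div}), the divisors $K-D$, $K-O$ and $K-M$ are equivalent to multiples of $D-O$. So $\psi_n$ also restricts to a basis on each of $D$, $O$ and $M$.

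The entries of $\psi_n-\psi_{n+1}$ lie in $H^0(\cG_n(D))$, which has basis $\la\psi_{n-1}$. Thus (\ref{lin1}) holds for a unique matrix $h_n$, and restriction to $O$ shows that $h_n$ is invertible. Likewise the entries of $\nu\psi_{n+1}$ lie in $H^0(\cG_{n-2}(K+D))$, which has basis $\psi_{n-2},\psi_{n-1}$. Write
\[
\nu\psi_{n+1}=a_n\psi_{n-2}+b_n\psi_{n-1}.
\]
Restriction to $K$ gives $a_n+b_n=\be$. Since $\nu\psi_{n+1}=\nu\psi_n-\xi h_n\psi_{n-1}$, restriction to $D$ gives $b_n=-\al h_n$. This proves (\ref{lin2}).

On $M$ we have $\nu=0$, so $\al\psi_{n+1}=(\al+\be h_{n+2}^{-1})\psi_n$ there. Substituting this in (\ref{lin1}) with $\la=-\be/\al^2$ gives $h_{n+2}^{-1}(\al+\be h_{n+1}^{-1})=h_n$, which is (\ref{hmap}).

By (\ref{lin1}) and (\ref{lin2}), $(\psi_2,\psi_1)$ is an eigenvector of $L_1$, so the solution has spectral curve $\Gamma$. As $\cG_n$ is acyclic, the direct image of $\cG_n(O+K)$ is trivial with frame $\psi_n,\psi_{n-1}$. Hence Theorem \ref{smooth} returns the given $z_0$. Conversely, any solution is recovered from its bundles by this construction, and changing the fixed basis conjugates all the $h_n$. The last assertion of (i) holds because the two conditions are Zariski open, and a general $P$ satisfies both by Bertini's theorem (for $N=1$, by inspection).

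(ii) Over the generic point of the space of curves, the identity component of the closure of $\ZZ v$ is an abelian subvariety. It suffices to show that $v$ has infinite order and that the monodromy on $H^1(\Gamma,\mathbb{Q})$ is irreducible.

If $v$ had finite order, then the map would have finite order on conjugacy classes, and hence on scalars. So $\ell_D$ would be a torsion section of the rational elliptic surface (\ref{surf}) over the $t$-line. The discriminant has degree five and the fibre at $t=\infty$ has type $I_7$, while the fibre at $t=-\be/\al$ has two components. The section passes through both singular points of $\Sigma$, so its order would be divisible by $14$. This is impossible, since torsion sections of a rational elliptic surface have order at most six \cite{os}. The case $N=1$ is now complete.

For $N\geq3$ the curves are the hyperplane sections of an embedding of $\Sigma$, and we use Lefschetz's argument \cite[Chapters 2--4]{voi}. The hyperplanes tangent at smooth points form an irreducible family, so their vanishing cycles form one monodromy orbit up to sign. Let $W$ be the orthogonal complement of these cycles. Over a general pencil, $W$ can have monodromy only around the two members passing through the singular points of $\Sigma$. The member through the ordinary double point is a nodal curve, so this monodromy is unipotent. If $W\neq0$, there is therefore a non-zero invariant class. By the global invariant cycle theorem it comes from $H^1$ of a smooth rational surface, which is zero. Hence the vanishing cycles span $H^1$. By the Picard--Lefschetz formula, a non-zero invariant subspace contains one of them, and thus all of them.

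For $N=2$ the same argument applies to the double cover $(t,\xi,\nu)\mapsto(t,\xi)$. The tangent hyperplanes are replaced by the planes tangent to the irreducible branch curve $(t\xi+\be)^2+4\xi(\xi-\al)^2=0$. The pencil has one further singular member, where the coefficient of $\xi$ vanishes. It consists of two elliptic curves meeting once, so its monodromy is trivial.

By density and (i), an invariant first integral is constant on a very general level set of $P$. It is therefore a rational function of the coefficients of $P$, and these are independent by (i).
\end{proof}

We now drop all assumptions of genericity, and allow $\al$ and $\be$ to be matrices again. Write $\Phi=\Phi_1\cdots\Phi_r$ as a product of irreducible polynomials, with repetitions allowed. Let $\Gamma_j$ be the compact Riemann surface of $\Phi_j=0$, with genus $g_j$ and theta function $\theta_j$. Write the zero divisor of $\la$ on $\Gamma_j$ as $K_j+O_j$, where $\eta$ vanishes at the points of $K_j$ and not at those of $O_j$.

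Given vectors $w_j$ and $u_j$ in $\CC^{g_j}$, call a function of $k\in\ZZ$ \emph{elementary} if it is a polynomial in $k$, finitely many exponentials $c^k$, and finitely many ratios
\[
\frac{(\partial\theta_j)(z+kw_j)}{\theta_j(u_j+kw_j)} .
\]
Here $z$ is constant and $\partial$ is a partial derivative of any order, possibly zero.

\begin{theorem}\label{all}
Let $h_0,h_1$ be any invertible matrices, and let $\al,\be$ commute with them and with each other.
\begin{enumerate}
\item[(i)] If $\deg K_j\neq\deg O_j$ for some $j$, then $\tau_n=0$ for all large $|n|$, and the data do not extend to a solution.
\item[(ii)] Otherwise put $w_j=\int_{K_j}^{O_j}$. There are vectors $u_j$ and non-zero constants $A_\ep,B_\ep,C$ such that, for $\ep=1,2$ and all $k\in\ZZ$,
\begin{equation}\label{allsol}
\tau_{\ep+2k}=A_\ep B_\ep^kC^{k^2}\,\det\mathbf{R}_\ep(k)\,\prod_{j=1}^r\theta_j(u_j+kw_j).
\end{equation}
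The theta factors never vanish. The matrix $\mathbf{R}_\ep(k)$, constructed below, has elementary entries and size independent of $k$.

For a solution we have $h_n=G_nG_{n-1}^{-1}$, and every entry of $G_{\ep+2k}$ is an elementary function divided by $\det\mathbf{R}_\ep(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eta_s$ be the semisimple part of the operator $\eta$ over $\CC(\la)$. Under $\eta_s$ we have $V=V_1\oplus\dots\oplus V_r$, where $V_j$ is one-dimensional over the function field of $\Gamma_j$. The decomposition $V^K\oplus V^O$ depends only on $\eta_s$. Thus $T$ respects the summands, and it twists a line bundle in $V_j$ by $K_j-O_j$.

(i) The subbundle of $\cG_\ep^{(k)}$ determined by $V_j$ has degree equal to a constant plus $k(\deg K_j-\deg O_j)$. These differences of degrees sum to zero, so both signs occur. Hence $H^0(\cG_\ep^{(k)})\neq0$ for large $|k|$, and $\tau_{\ep+2k}=0$. For a solution no $\tau_n$ vanishes, by Proposition \ref{laurent}.

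(ii) Choose line bundles $\cL_j\subset V_j$ on $\Gamma_j$, of degree at least $2g_j-1$, so large that $\cH=\bigoplus\la_*\cL_j$ contains $\cG_1$ and $\cG_2$. Let $R_j$ be a very general set of $\deg\cL_j-g_j+1$ points of $\Gamma_j$. Then $\cL_j(-R_j)\cong\cS_{u_j}$, with $\theta_j(u_j+kw_j)\neq0$ for all $k$. Put $\cN=\bigoplus\la_*\cL_j(-R_j)$. This lattice is adapted, and every $\cN^{(k)}$ is acyclic.

With $e_j=e_{O_j,K_j}$, the $j$th summand of $\cN^{(k)}$ is $e_j^k\cS_{u_j+kw_j}$. Apply (\ref{fay}) to each summand of the map (\ref{step}) for $\cN$. The transported bases contribute the $k$th powers of the units $\la e_j$ on $K_j$ and $e_j/\la$ on $O_j$. Multiplying the resulting ratios gives
\begin{equation}\label{split}
\tau(\cN,k)=AB^kC^{k^2}\prod_j\theta_j(u_j+kw_j).
\end{equation}

A basis of $H^0(\cH^{(k)})$ consists of the sections
\begin{equation}\label{basis}
S_{u_j+kw_j}(x,y)\big(e_j(x)/e_j(y)\big)^k,\qquad y\in R_j,\quad1\le j\le r .
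\end{equation}
Fix a basis of $\cH/\cG_\ep$, and define $\mathbf{R}_\ep(k)$ to be the matrix of
\[
H^0(\cH^{(k)})\longrightarrow\cH^{(k)}/\cG_\ep^{(k)}\xrightarrow{\;T^{-k}\;}\cH/\cG_\ep .
\]
Each entry is a fixed linear combination of finitely many Laurent coefficients of a section (\ref{basis}) at fixed points. At $K_j$ and $O_j$ the section is first multiplied by $\la^k$ and $\la^{-k}$ respectively. At every point, therefore, the dependence on $k$ is through a ratio of theta functions and the $k$th power of a unit. So the entries are elementary.

The corresponding matrix for $\cN$ is the identity, if residues on the $R_j$ are used as coordinates on $\cH/\cN$. Hence, for a fixed generator $\rho$ of $(\cG_\ep|\cN)$,
\[
\vartheta(\cG_\ep^{(k)})=\det\mathbf{R}_\ep(k)\;T^k\rho\otimes\vartheta(\cN^{(k)}).
\]
The generators $T\rho\otimes\sigma_\cN$ and $\sigma_{\cG_\ep}\otimes\rho$ of $(\cG_\ep^{(1)}|\cN)$ differ by a constant factor $b$. Their images under $T^k$ differ by the same factor. By induction in both directions,
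\[
\tau(\cG_\ep,k)=a\,b^k\det\mathbf{R}_\ep(k)\,\tau(\cN,k)
\]
for a constant $a\ne0$. With (\ref{split}) this proves (\ref{allsol}).

Finally, extend (\ref{basis}) to a basis of $H^0(\cH^{(k)}(K))$ by adjoining the sections $e_j(x)^k\,\partial_y^iS_{u_j+kw_j}(x,y)$, where $y$ is a point of $K_j$ and $i$ is less than its multiplicity. The map
\[
H^0(\cH^{(k)}(K))\longrightarrow\cH^{(k)}(K)/\cG_\ep^{(k)}\xrightarrow{\;T^{-k}\;}\cH(K)/\cG_\ep
\]
has elementary entries. It is block triangular, with determinant $a'c^k\det\mathbf{R}_\ep(k)$ for constants $a',c\ne0$. For a solution it sends the rows of $\la^{-k}\psi_{\ep+2k}$ to the classes of the rows of $\ka$, which do not depend on $k$. By Cramer's rule, the coordinates of the rows of $\la^{-k}\psi_{\ep+2k}$ in our basis are elementary functions divided by $\det\mathbf{R}_\ep(k)$. By (\ref{exp}), $G_{\ep+2k}$ is the coefficient of $\la^\ep\om$ in $T^{-k}\la^{-k}\psi_{\ep+2k}$, so its entries have the same form.
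\end{proof}

We end the section with two consequences. The first gives the analogue of (\ref{s5}) for general $N$.

\begin{cor}
For scalar coefficients and any initial data, the infinite matrix $(\tau_{n+m+1}\tau_{n-m})_{n,m\in\ZZ}$ has rank at most $2^g$. Hence there are constants $c_m$, not all zero, such that
\[
\sum_{m=0}^{2^g}c_m\,\tau_{n+m+1}\tau_{n-m}=0,\qquad n\in\ZZ .
\]
\end{cor}

\begin{proof}
Riemann's addition formula writes $\theta(z+z')\theta(z-z')$ as a sum of $2^g$ products of a function of $z$ and a function of $z'$. Take $z=z_0+(n+\frac12)v$ and $z'=(m+\frac12)v$. The prefactors from (\ref{tausol}) only rescale rows and columns, so the bound holds when $\Gamma$ is smooth. The minors are polynomials by Proposition \ref{laurent}, so it holds for all data.
\end{proof}

\begin{cor}
Let $\al=\be=1$ and let $\Gamma$ be smooth. Up to simultaneous conjugation, Kontsevich's system
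\[
\dot h_0=h_0h_1-h_0h_1^{-1}-h_1^{-1},\qquad
\dot h_1=-h_1h_0+h_1h_0^{-1}+h_0^{-1}
\]
corresponds under Theorem \ref{complete} to a linear flow on $\Jac\Gamma$.
\end{cor}

\begin{proof}
Twist the bundles $\cG_n$ by the transition function $\exp(s/\la)$ around $O$, which is a linear flow in $s$. Keep the principal parts of $\psi_n$ on $K$ fixed. Then $\psi_n^O$ in (\ref{exp}) acquires the factor $\exp(s/\la)$. Since $G_n=h_nG_{n-1}$, the entries of $\partial_s\psi_n-h_n(\psi_{n-1}-\psi_n)$ are sections of the twisted $\cG_n$, so they vanish. Expansion at $K$ gives $\partial_sX_n=h_nh_{n-1}$, and therefore $-\partial_sh_n=h_{n+1}h_n-h_nh_{n-1}$.

For $n=0,1$, eliminate $h_{-1}$ and $h_2$ using (\ref{hmap}). The result is the right side of the stated system plus the commutator $[\,h_1+h_0^{-1}+h_1^{-1}h_0^{-1},\,h_n]$.
\end{proof}

\section{Example: $2\times2$ matrices}

For $N=2$ and scalar coefficients, Proposition \ref{curve} gives $P=\det(t-J)+c\,\xi$ for some constant $c$. Along the curve at infinity we have
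\[
\la^2P\to\det(\eta-Q_1),\qquad \la t\to1-\eta,\qquad \la^2\xi=\eta ,
\]
so $c=2-\tr Q_1$. If $\tr Q_1\ne2$, then with $y=2\nu-t\xi-\be$ the spectral curve is
\begin{equation}\label{g2}
y^2=(t\xi+\be)^2+4\xi(\xi-\al)^2,\qquad
\xi=\frac{\det(t-J)}{\tr(h_0h_1h_0^{-1}h_1^{-1})-2}.
\end{equation}

Take $\al=\be=1$ and
\[
h_0=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
h_1=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Then $\tr Q_1=3$ and
\[
h_2=\begin{pmatrix}2&-2\\-1&3\end{pmatrix},\qquad
h_3=\frac14\begin{pmatrix}5&2\\-5&6\end{pmatrix},\qquad
J=\begin{pmatrix}5&-1\\-1&6\end{pmatrix}.
\]
By Proposition \ref{laurent} every $\tau_n$ is an integer. Starting from $\tau_{-1}$, the sequence is
\[
1,\ 1,\ 1,\ 1,\ 1,\ 4,\ 10,\ 25,\ 151,\ 1519,\ 9544,\ \dots
\]
Here $\xi=t^2-11t+29$. Modulo $7$ the sextic in (\ref{g2}) is $5t^6+4t^4+t^2+2t+1$, which is prime to its derivative. So the curve is smooth of genus two, and this sequence is given by (\ref{tausol}).

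\section{Conclusions}

The initial value problem for the Somos 5 map has a theta function solution in every finite-dimensional complex algebra, for all central coefficients and all invertible initial data. For scalar coefficients, the elliptic curves of \cite{hone} are the curves of weighted degree one on the surface (\ref{surf}), and $N\times N$ matrices correspond to the curves of weighted degree $N$.

We have not tried to minimize the size of the determinant in (\ref{allsol}), which depends on how the spectral curve degenerates. Infinite-dimensional algebras are also not covered. Since the dimension of a very general orbit closure grows quadratically with $N$, a solution in the free case would require something other than theta functions of a fixed finite genus.

\begin{thebibliography}{99}

\bibitem{art} S. Arthamonov, \emph{Noncommutative inverse scattering method for the Kontsevich system}, Lett. Math. Phys. \textbf{105} (2015), 1223--1251.

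\bibitem{brrs} I. Bobrova, V. Retakh, V. Rubtsov and G. Sharygin, \emph{Non-Abelian discrete Toda chains and related lattices}, Physica D \textbf{464} (2024).

\bibitem{cms} I. Cruz, H. Mena-Matos and M. E. Sousa-Dias, \emph{Multiple reductions, foliations and the dynamics of cluster maps}, arXiv:1607.03664.

\bibitem{fay} J. D. Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{fh} Yu. N. Fedorov and A. N. W. Hone, \emph{Sigma-function solution to the general Somos-6 recurrence via hyperelliptic Prym varieties}, arXiv:1512.00056.

\bibitem{gk} A. Goncharov and M. Kontsevich, \emph{Spectral description of non-commutative local systems on surfaces and non-commutative cluster varieties}, arXiv:2108.04168.

\bibitem{hh} J. W. E. Harrow and A. N. W. Hone, \emph{Casting more light in the shadows: dual Somos-5 sequences}, arXiv:2409.00406.

\bibitem{hone} A. N. W. Hone, \emph{Sigma function solution of the initial value problem for Somos 5 sequences}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5019--5034.

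\bibitem{hrv} A. N. W. Hone, J. A. G. Roberts and P. Vanhaecke, \emph{A family of integrable maps associated with the Volterra lattice}, Nonlinearity \textbf{37} (2024).

\bibitem{km} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I: preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976), 19--55.

\bibitem{kon} M. Kontsevich, \emph{Noncommutative identities}, arXiv:1109.2469.

\bibitem{kri} I. M. Krichever, \emph{The periodic non-Abelian Toda chain and its two-dimensional generalization}, appendix to B. A. Dubrovin, \emph{Theta functions and non-linear equations}, Russian Math. Surveys \textbf{36}:2 (1981), 11--92.

\bibitem{os} K. Oguiso and T. Shioda, \emph{The Mordell--Weil lattice of a rational elliptic surface}, Comment. Math. Univ. St. Pauli \textbf{40} (1991), 83--99.

\bibitem{sw} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

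\bibitem{voi} C. Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge University Press, 2003.

\bibitem{we} T. Wolf and O. Efimovskaya, \emph{On integrability of the Kontsevich non-Abelian ODE system}, Lett. Math. Phys. \textbf{100} (2012), 161--170.

\end{thebibliography}

\end{document}
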